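# Snowflake Pyramids, k-Median Sketching, and Optimal Sparse Recovery for Earth Mover Distance

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many random linear measurements are needed for sparse recovery under the Earth-Mover Distance (EMD). For every fixed $\epsilon>0$, we give a distribution over matrices $A$ with $O(k\log\log(n/k))$ rows such that, for any non-negative $n$-pixel image $x$, a $(1+\epsilon)$-optimal $k$-sparse approximation to $x$ can be computed from $Ax$ in polynomial time. This matches the lower bound of Backurs, Indyk, Price, Razenshteyn and Woodruff for all $k\ge2$. For general $k$, the best previous bound for any constant factor was $O(k\log(n/k))$.

We also give a deterministic scheme with approximation factor $\epsilon$ and $O(\epsilon^{-2}k\log(n/k))$ rows, and show that every constant factor below $1$ requires $\Omega(k\log(n/k))$ rows. Our main tool is a pyramid transform built on a snowflake embedding of the image.

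## 1 Introduction

A *linear sketch* of a vector $x\in\mathbb R^n$ is a short vector $Ax$. Sparse recovery asks how short it can be if it is to determine $x$ about as well as the best $k$-sparse vector does. Indyk and Price [IP11] posed this question for images $x:[\Delta]^2\to\mathbb R_+$, $n=\Delta^2$, with the error measured by the cost of transporting mass. An *EMD/EMD recovery scheme* with approximation factor $C$ computes from $Ax$ a vector $x^*$ with

$$\|x-x^*\|_{EMD}\le C\min_{k\text{-sparse }x'}\|x-x'\|_{EMD}.\tag{1}$$

The output need not be $k$-sparse, so $C<1$ is possible. A *randomized* scheme must succeed on each $x\ge0$ with probability at least $2/3$. A *deterministic* scheme has one matrix that works for all $x\ge0$.

The main theorem of [IP11] is a randomized scheme with $C=\epsilon$ and $O(\epsilon^{-2}k\log(n/k))$ rows, for $k=\Omega(\log\log n)$. Backurs et al. [BIPRW16] found shorter sketches, but their approximation factors grow with $k$ and their decoding time is exponential in $k$. They also proved that, for $k\ge2$ and $C\ge2$, every scheme needs $\Omega(k\log\log(n/k)/\log C)$ rows. To our knowledge, the resulting gap for constant $C$ has remained open.

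**Results.** We close this gap. Figure 1 compares our schemes with the earlier ones.

| Source | Determinism | Sketch length | Approx. |
|---|---|---|---|
| [IP11] | Randomized | $k\log(n/k)$ | $\epsilon$ |
| [BIPRW16] | Randomized | $k\log\log n\cdot\log(\log k+\log\log n)$ | $\log k+\log\log n$ |
| [BIPRW16] | Randomized | $k\log^\delta n$ | $\log k$ |
| **Theorem 6.2** | Randomized | $k\log\log(n/k)$ | $1+\epsilon$ |
| [IP11] | Deterministic | $k\log^2(n/k)$ | $\epsilon$ |
| [IP11] | Deterministic | $k\log(n/k)$ | $\sqrt{\log(n/k)}$ |
| [IP11] with [IR13], $k=\omega(1)$ | Deterministic | $k\log^2(n/k)/\log\log(n/k)$ | $\epsilon$ |
| **Theorem 5.1** | Deterministic | $k\log(n/k)$ | $\epsilon$ |

*Figure 1: Asymptotic bounds for fixed $\epsilon,\delta>0$. The schemes of [BIPRW16] also have an additive precision error, which ours do not.*

Theorem 5.1 attains the length and the factor of the main theorem of [IP11] deterministically and for all $k$. Theorem 7.1 shows that this length is necessary for every constant $C<1$. Thus, for $k\ge2$ and constant $C$, the optimal length of a randomized sketch is

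$$\Theta(k\log\log(n/k))\ \text{ if }C>1,\qquad\qquad\Theta(k\log(n/k))\ \text{ if }C<1.$$

We do not improve the decoding time. Ours is polynomial in $n$, while the randomized decoder of [IP11] runs in time proportional to the sketch length. Our matrices are also dense, and the absolute constants are large.

**Connections and applications.** The minimum in (1) is the $k$-median cost of $x$. Theorem 6.2 outputs at most $k$ centers with their weights, so it is a $(1+\epsilon)$-approximate sketch for planar $k$-median. More generally, the sketch yields a coreset with an additive offset, in the spirit of [FSS13]. Unlike the compressive clustering bounds of [GBKT21], ours involve no separation between the centers.

**Techniques.** Like [IP11], we apply a multiscale transform $B$ and then sketch $Bx$. A $k$-sparse image has about $k\log(n/k)$ non-zero coefficients but far fewer degrees of freedom, a fact that [BIPRW16] exploit through the doubling dimension. The obstacle is noise. In a planar pyramid, moving a unit of mass by a distance $d$ changes *each* coarse level by about $d$ on average, and these errors add up.

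We first map the pixels into $\mathbb R^{O(1)}$ so that a distance $d$ becomes about $d^{2/3}$, and build a smooth pyramid there. Around each center we discard the first-order Taylor expansion of the transform, which costs only $O(k)$ dimensions in total. The remainder at scale $r$ is $O(d\min\{d/r,r/d\}^{1/3})$, and this sums to $O(d)$. The exponent matters: with $1$ or $1/2$ in place of $2/3$, one half of this series would not decay.

Our embedding also carries a function that exceeds each of its tangents by roughly the planar distance to the point of tangency. Measuring this one function forces every non-negative vector with the right sketch to have small $k$-median cost. The decoder therefore only has to find some $\hat x\ge0$ with $A\hat x=Ax$.

Several ingredients are borrowed. Snowflake embeddings go back to Kahane [Kah81] and Assouad [Ass83], and our extra function resembles the iterated integrals of rough path theory [LV07]. Smooth wavelets were applied to EMD in [SJ08], and our transform can be viewed as a discrete form of Zolotarev's metric of order $3/2$ [Zol76]. We glue tangents as in Whitney's extension theorem. Decoding by non-negativity alone appears in [DT05, BEZ08], and certificates that grow away from the support are standard in super-resolution [CF13]. Lemma 3.1 combines the support counting of [BCDH10] with weighted sparsity [RW16].

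## 2 Preliminaries

**Notation.** For pixels $p,q\in[\Delta]^2$, let $|p-q|$ be their $\ell_1$ distance, let $d(p,S)=\min_{c\in S}|p-c|$, and let $e_p$ be the unit vector at $p$. We identify functions on pixels with vectors. We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if also $b\lesssim a$. We use $\log z$ for $\max\{1,\ln z\}$. Given weights $w_Q\ge1$, let $\|z\|_w=\sum_Qw_Q|z_Q|$.

**EMD.** As in [IP11], $\|v\|_{EMD}$ is the minimum cost of moving the positive part of $v$ onto the negative part, where unmatched mass costs $2\Delta$ per unit. By linear programming duality,

$$\|v\|_{EMD}=\max\{\langle f,v\rangle: f\text{ is 1-Lipschitz},\ \|f\|_\infty\le2\Delta\}.$$

If $v$ sums to zero, the bound on $\|f\|_\infty$ can be dropped.

For $x\ge0$, define $\mathrm{cost}(x,S)=\sum_px_p\,d(p,S)$ and $\mathrm{opt}(x)=\min_{|S|=k}\mathrm{cost}(x,S)$. Taking $f=d(\cdot,S)$ shows that $\|x-y\|_{EMD}\ge\mathrm{cost}(x,S)$ for every $y$ supported on $S$. Equality holds when $y$ is obtained by moving each pixel's mass to a nearest point of $S$. Hence the minimum in (1) equals $\mathrm{opt}(x)$.

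**Gaussian matrices.** Let $G$ be an $m\times t$ matrix of independent standard Gaussians, and let $\gamma$ be a standard Gaussian vector in $\mathbb R^t$. Each of the following standard bounds [DS01, Ver18] holds with probability at least $1-e^{-s^2/2}$.

- **(G1)** For a fixed subspace of dimension $d$, all its vectors satisfy $\|Gu\|_2\ge(\sqrt m-\sqrt d-s)\|u\|_2$.
- **(G2)** For a fixed compact set $U$ of vectors of length at most $\rho$, we have $\max_{u\in U}\|Gu\|_2\le\rho(\sqrt m+s)+\mathbb E\max_{u\in U}\langle\gamma,u\rangle$. This is Chevet's inequality together with Gaussian concentration.

**Assumptions.** We assume that $1\le k\le n/2$ and that $\epsilon$ is below a sufficiently small absolute constant. Polynomial time means polynomial in $n$ and the bit length of the sketch.

## 3 Framework for non-negative recovery

This section reduces recovery to the construction of a $t\times n$ matrix $B$ and a vector $g\in\mathbb R^n$. We require the following properties for every set $S$ of $k$ pixels.

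**A. (Expansion.)** For all $v$, we have $\|v\|_1\le\|Bv\|_1$ and $\|v\|_{EMD}\le3\|Bv\|_1$.

**B. (Alignment, with parameters $K,\lambda\ge1$ and $\eta\le1$.)** There are a subspace $V\subseteq\mathbb R^t$ of dimension at most $K$ and weights $w_Q\ge1$ with $\sum_Qe^{-\lambda w_Q}\le K$, such that for every pixel $p$,
$$\min_{y\in V}\|Be_p-y\|_w\lesssim\eta\,d(p,S).$$

**C. (Certificate.)** There is $b\in\mathbb R^t$ with $\|b\|_2\lesssim\sqrt k$ such that $(g-B^Tb)_p\asymp d(p,S)$ for every pixel $p$.

Property B remains true if $K$ is increased.

The sketch matrix $A$ has $m+2$ rows: the all-ones row, the row $g$, and the rows of $GB$. We round every entry to the nearest multiple of $1/(4t)$, which leaves the first row unchanged. Given $Ax$, some $\hat x\ge0$ with $A\hat x=Ax$ can be found by linear programming.

**Lemma 3.1.** *Let $V$ and $w$ be as in Property B, and let $m\ge128\lambda K$. With probability at least $1-2e^{-m/64}$, all $y\in V$ and $z\in\mathbb R^t$ satisfy*
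$$\|y+z\|_2\le\frac{7}{\sqrt K}\|z\|_w+\frac2{\sqrt m}\|G(y+z)\|_2.$$

*Proof.* Call a set $J$ of coordinates *light* if $\sum_{Q\in J}w_Q\le K$. The number of light sets is at most $e^{\lambda K}\prod_Q(1+e^{-\lambda w_Q})\le e^{2\lambda K}$. For each of them, $V+\mathbb R^J$ has dimension at most $2K$. Apply (G1) with $s=\sqrt m/4$ and take a union bound. Except with probability $e^{-m/64}$, we get $\|Gu\|_2\ge\frac12\sqrt m\|u\|_2$ on all these subspaces.

Next let $U=\{u:\|u\|_w\le1,\ \|u\|_\infty\le1/K\}$. Its vectors have length at most $K^{-1/2}$. For $u\in U$,
$$\langle\gamma,u\rangle\le\sqrt{2\lambda}+\frac1K\sum_Q\big(|\gamma_Q|-\sqrt{2\lambda}\,w_Q\big)_+.$$
Since $\mathbb E(|\gamma_Q|-s)_+\le e^{-s^2/2}$ for $s\ge1$, the right side has expectation at most $\sqrt{2\lambda}+1\le\sqrt{m/K}$. By (G2) with $s=\sqrt m$, we have $\|Gu\|_2\le3\sqrt{m/K}$ on $U$, except with probability $e^{-m/2}$.

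Assume both events. The case $z=0$ is immediate, so scale to $\|z\|_w=1$. Then $J=\{Q:|z_Q|>1/K\}$ is light and $z_{\bar J}\in U$. Therefore
$$\tfrac12\sqrt m\,\|y+z_J\|_2\le\|G(y+z)\|_2+3\sqrt{m/K}.$$
Together with $\|z_{\bar J}\|_2\le K^{-1/2}$, this gives the claim. ∎

**Lemma 3.2.** *Assume Properties A–C with $K\ge C_0k$, for a large absolute constant $C_0$. Let $m\ge128\lambda K$, and fix $S$. With probability at least $1-2e^{-m/64}$, all $x,\hat x\ge0$ with $Ax=A\hat x$ satisfy*
$$\mathrm{cost}(\hat x,S)\lesssim\mathrm{cost}(x,S),\qquad\|B(x-\hat x)\|_2\lesssim\frac{\eta}{\sqrt K}\,\mathrm{cost}(x,S).$$

*Proof.* Assume the event of Lemma 3.1. Put $v=x-\hat x$, $\kappa=\mathrm{cost}(x,S)$ and $\hat\kappa=\mathrm{cost}(\hat x,S)$.

Since $Av=0$, the inner product of $v$ with any unrounded row has magnitude at most $\|v\|_1/(4t)$. By Property A this is at most $\|Bv\|_2/4$. Thus
$$|\langle g,v\rangle|\le\|Bv\|_2/4,\qquad\|GBv\|_2\le\sqrt m\,\|Bv\|_2/4.$$

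By Property B, $Bv=y+z$ with $y\in V$ and $\|z\|_w\lesssim\eta(\kappa+\hat\kappa)$. Lemma 3.1 now gives
$$\|Bv\|_2\lesssim\eta(\kappa+\hat\kappa)/\sqrt K.\tag2$$

Let $\Phi=g-B^Tb$ be the vector of Property C. Because $x$ and $\hat x$ are non-negative,
$$\hat\kappa\lesssim\langle\Phi,\hat x\rangle=\langle\Phi,x\rangle-\langle g,v\rangle+\langle b,Bv\rangle\lesssim\kappa+\sqrt{k/K}\,(\kappa+\hat\kappa).$$
For large $C_0$ this implies $\hat\kappa\lesssim\kappa$. Substituting into (2) finishes the proof. ∎

## 4 Snowflake pyramid transform

In this section we construct $B$ and $g$ and verify the three properties. We start from the following embedding, which is constructed in Appendix A.

**Lemma 4.1.** *For an absolute constant $D$, there are explicit maps $X,\xi:[\Delta]^2\to\mathbb R^D$ and $g:[\Delta]^2\to\mathbb R$ such that, for all pixels $p,q$,*
$$4|p-q|^{2/3}\le\|X(p)-X(q)\|_\infty\lesssim|p-q|^{2/3},\qquad\|\xi(p)-\xi(q)\|_2\lesssim|p-q|^{1/3},$$
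$$E(p,q):=g(p)-g(q)-\langle\xi(q),X(p)-X(q)\rangle\asymp|p-q|.$$
*Moreover, $|g(p)|\lesssim\Delta$ and $\|\xi(p)\|_2\lesssim\Delta^{1/3}$.*

Let $\varphi$ be the cubic B-spline, that is, the fourfold convolution of the indicator of $[-\frac12,\frac12]$. It is twice continuously differentiable, positive on $(-2,2)$, and zero elsewhere. For a level $i\ge0$ and a point $u_Q\in2^i\mathbb Z^D$, write $Q=(i,u_Q)$ and
$$\varphi_Q(u)=\prod_{j=1}^D\varphi\big(2^{-i}(u-u_Q)_j\big).$$

We use two standard facts. First, on each level, $\sum_Q\ell(u_Q)\varphi_Q=\ell$ for every affine function $\ell$. Second, $\varphi(s)=\frac18\sum_{j=-2}^2\binom4{j+2}\varphi(2s-j)$. Hence each $P$ on level $i+1$ satisfies $\varphi_P=\sum_Q\alpha_{PQ}\varphi_Q$, where $Q$ ranges over level $i$ and
$$\alpha_{PQ}\ge0,\qquad\sum_P\alpha_{PQ}=1,\qquad\sum_P\alpha_{PQ}u_P=u_Q.\tag3$$
We call $P$ a *parent* of $Q$ if $\alpha_{PQ}>0$. We write $p\in Q$ if $\varphi_Q(X(p))>0$. Every pixel of $Q$ lies in every parent of $Q$.

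Level $i$ corresponds to the planar scale $r_i=2^{3i/2}$. The *top level* $l$ is the first with $r_l\ge2\Delta$. A *node* is a pair $Q$ on one of the levels $0,\dots,l$ that contains a pixel. For each node, fix a pixel $p_Q\in Q$ and let $r_Q$ be the scale of its level. The transform has one row per node:
$$B_{Q,p}=r_Q\,\varphi_Q(X(p)).$$

Lemma 4.1 has three immediate consequences.

- **(N1)** Two pixels of $Q$ are at distance less than $r_Q$. So a node on level $0$ contains a single pixel, and $|p_P-p_Q|<3r_Q$ for every parent $P$ of $Q$.
- **(N2)** Each pixel $p$ lies in $O(1)$ nodes of level $i$, and the entries $B_{Q,p}$ on that level sum to $r_i$.
- **(N3)** For $a\ge1$, a planar ball of radius $ar_i$ meets $O(a^2)$ nodes of level $i$. Indeed, it splits into $O(a^2)$ sets of diameter at most $r_i$, and the image of each under $X$ has diameter $O(2^i)$.

In particular, level $i$ has $O(n/r_i^2)$ nodes. So $t=O(n)$, and the top level has $O(1)$ nodes.

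Given $S$, write $d_Q=d(p_Q,S)$. For $a\ge1$,
$$\#\{Q:d_Q\le ar_Q\}\lesssim\sum_i\min\{a^2k,\ n/r_i^2\}\lesssim a^2k\log(n/k).\tag4$$

### 4.1 Expansion

The next lemma expresses a function on the pixels in terms of the rows of $B$.

**Lemma 4.2.** *Assign to each pixel $p$ an affine function $\ell_p:\mathbb R^D\to\mathbb R$. Define $b_Q=\ell_{p_Q}(u_Q)/r_Q$ on the top level, and*
$$b_Q=\frac1{r_Q}\sum_P\alpha_{PQ}\,(\ell_{p_Q}-\ell_{p_P})(u_P)$$
*on the other levels. Then $(B^Tb)_p=\ell_p(X(p))$ for all $p$.*

*Proof.* Fix $p$, and let $F_i=\sum_Q\ell_{p_Q}(u_Q)\varphi_Q(X(p))$, summed over the nodes of level $i$. The top level contributes $F_l$ to $(B^Tb)_p$. By (3), $\sum_P\alpha_{PQ}\ell_{p_Q}(u_P)=\ell_{p_Q}(u_Q)$, so level $i<l$ contributes $F_i-F_{i+1}$. The total is $F_0$. Every node of level $0$ that contains $p$ has $p_Q=p$, so $F_0=\ell_p(X(p))$. ∎

Taking $\ell_p$ to be the constant $h(p)$, we see that any function $h$ equals $B^Tb$ for some $b$ with
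$$|b_Q|\le\frac{\|h\|_\infty}{2\Delta}\ \text{ on the top level},\qquad|b_Q|\le\max_{|q-p_Q|\le3r_Q}\frac{|h(q)-h(p_Q)|}{r_Q}\ \text{ elsewhere}.\tag5$$

**Corollary 4.3.** *Property A holds.*

*Proof.* By (N1) and (N2), level $0$ contributes exactly $\|v\|_1$ to $\|Bv\|_1$. By (5), every $f$ in the dual formula for EMD equals $B^Tb$ with $\|b\|_\infty\le3$. ∎

### 4.2 Alignment with a subspace

**Lemma 4.4.** *Property B holds with $K=O(k)$, $\lambda=\log\log(n/k)$ and $\eta=1$.*

*Proof.* Let $\Psi(u)=(r_Q\varphi_Q(u))_Q$, so that $Be_p=\Psi(X(p))$. Let $V$ be spanned by the values and first partial derivatives of $\Psi$ at the points $X(c)$, $c\in S$. Then $\dim V\le(D+1)k$.

Set $w_Q=(1+d_Q/r_Q)^{1/2}$. Grouping the nodes by $j=\lfloor w_Q\rfloor$ and using (4),
$$\sum_Qe^{-\lambda w_Q}\lesssim k\log(n/k)\sum_{j\ge1}(j+1)^4e^{-\lambda j}\lesssim e^{-\lambda}k\log(n/k)\le k.\tag6$$

If $p\in S$, then $Be_p\in V$. Otherwise let $c\in S$ be nearest to $p$, let $d=|p-c|$, and consider the Taylor remainder
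$$R=\Psi(X(p))-\Psi(X(c))-\nabla\Psi(X(c))\,(X(p)-X(c)).$$
Since $Be_p-R\in V$, it suffices to show that $\|R\|_w\lesssim d$.

The gradient of $\varphi_Q$ vanishes wherever $\varphi_Q$ does. So $R_Q\ne0$ only if $Q$ contains $p$ or $c$, which leaves $O(1)$ nodes per level. On a level of scale $r$, the first derivatives of $\varphi_Q$ are $O(r^{-2/3})$ and the second derivatives are $O(r^{-4/3})$. Also $\|X(p)-X(c)\|_2\lesssim d^{2/3}$.

Suppose $r\ge d$. The relevant nodes have $w_Q=O(1)$, and Taylor's theorem gives
$$|R_Q|\lesssim r(d/r)^{4/3}=d(d/r)^{1/3}.$$

Suppose $r<d$. We bound the three terms of $R$ separately. The first is at most $r$, on nodes of weight $O((d/r)^{1/2})$. The other two are $O(r(d/r)^{2/3})$, on nodes that contain $c$ and so have weight $O(1)$. The level therefore contributes $O(d(r/d)^{1/3})$.

Both geometric series sum to $O(d)$. ∎

With a larger subspace we can make $\eta$ small.

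**Lemma 4.5.** *Property B holds with $K=O(\epsilon^{-2}k\log(n/k))$, $\lambda=1$ and $\eta=\epsilon$. One can take $V=\mathbb R^H$, where $H=\{Q:d_Q\le r_Q/\epsilon\}$.*

*Proof.* Set $w_Q=(1+\epsilon d_Q/r_Q)^{1/2}$. By (4) and the grouping used in (6), both $|H|$ and $\sum_Qe^{-w_Q}$ are $O(\epsilon^{-2}k\log(n/k))$.

Let $d=d(p,S)$. If $p\in Q$ and $Q\notin H$, then $d\ge d_Q-r_Q\ge d_Q/2$. Hence $r_Q\le2\epsilon d$ and $w_Q\le2(\epsilon d/r_Q)^{1/2}$. By (N2),
$$\|(Be_p)_{\bar H}\|_w\le\sum_{i:\,r_i\le2\epsilon d}2(\epsilon d\,r_i)^{1/2}\lesssim\epsilon d.\tag7$$
∎

### 4.3 The certificate

By (4), there can be about $k\log(n/k)$ nodes near $S$. The next lemma shows that, from all but about $k$ of them, the nearby centers look like a single point.

**Lemma 4.6.** *Let $Z$ be a non-empty set of pixels, and let $1\le a\le a'$. Let $\delta_Q$ be the diameter of $\{z\in Z:|z-p_Q|\le a'r_Q\}$. Then*
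$$\sum_{Q:\ d(p_Q,Z)\le ar_Q}\min\{1,\delta_Q/r_Q\}^{2/3}\lesssim a^2|Z|\log a'.$$

*Proof.* Order $Z$ by farthest-first traversal [Gon85]. Let $\rho(z)$ be the distance from $z$ to its predecessors, with $\rho=\infty$ for the first point. The points of $Z_s=\{z:\rho(z)>s\}$ are more than $s$ apart, and every point of $Z$ is within $s$ of $Z_s$.

Fix an integer $j\ge0$ and a level of scale $r$. Put $s=2^{-j}r/4$ and $R=3a'r$. Call a point of $Z_s$ *crowded* if another point of $Z_s$ lies within distance $R$. A crowded point of $Z_{2R}$ has such a neighbor in $Z_s\setminus Z_{2R}$, and distinct points of $Z_{2R}$ cannot share one. So there are at most $2|Z_s\setminus Z_{2R}|$ crowded points.

Consider a node $Q$ of this level that appears in the sum and has $\delta_Q>2^{-j}r=4s$. Take $z\in Z$ within $ar$ of $p_Q$. Some $z'\in Z$ within $a'r$ of $p_Q$ has $|z-z'|>2s$. The points of $Z_s$ nearest to $z$ and to $z'$ are then distinct, and at most $2a'r+2s\le R$ apart. Thus $p_Q$ is within $(a+1)r$ of a crowded point. By (N3), there are $O(a^2|Z_s\setminus Z_{2R}|)$ such nodes.

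For fixed $j$, a point belongs to $Z_s\setminus Z_{2R}$ on $O(j+\log a')$ levels. So, over all levels, $O(a^2|Z|(j+\log a'))$ nodes in the sum have $\delta_Q>2^{-j}r_Q$. A node for which $j$ is the least such integer contributes $O(2^{-2j/3})$. Summing over $j$ gives the bound. ∎

**Lemma 4.7.** *Property C holds.*

*Proof.* For $c\in S$, define the tangent $T_c(u)=g(c)+\langle\xi(c),u-X(c)\rangle$. Then $E(p,c)=g(p)-T_c(X(p))$. Let $c(p)\in S$ minimize $E(p,c)$. By Lemma 4.1,
$$E(p,c(p))\asymp|p-c(p)|\asymp d(p,S).$$
Apply Lemma 4.2 with $\ell_p=T_{c(p)}$. The resulting $b$ satisfies $(g-B^Tb)_p=E(p,c(p))$. We will bound its entries and then truncate it.

On the top level $|b_Q|\lesssim1$, by the last sentence of Lemma 4.1. Now let $Q$ be a lower node with a parent $P$, and put $c=c(p_Q)$ and $c'=c(p_P)$. By (N1), both centers lie within $O(d_Q+r_Q)$ of $p_Q$.

The affine function $T_c-T_{c'}$ is non-negative at $X(p_Q)$ and non-positive at $X(p_P)$. So it vanishes somewhere on the segment between them, which lies within $O(r_Q^{2/3})$ of $u_P$. Its gradient has length $O(|c-c'|^{1/3})$. Therefore
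$$|b_Q|\lesssim\max_{P\text{ parent of }Q}\left(\frac{|c(p_Q)-c(p_P)|}{r_Q}\right)^{1/3}.\tag8$$

Let $a\ge2$, and replace $b_Q$ by zero whenever $d_Q>ar_Q$. This does not affect the top level. Fix $p$ and let $d=d(p,S)$. An affected node containing $p$ has $d_Q\le2d$ and $r_Q\le2d/a$. By (8), it had $|b_Q|\lesssim(d/r_Q)^{1/3}$. So $(B^Tb)_p$ changes by at most a constant times
$$\sum_{i:\,r_i\le2d/a}d^{1/3}r_i^{2/3}\lesssim a^{-2/3}d.$$
For a large enough absolute constant $a$, we still have $(g-B^Tb)_p\asymp d(p,S)$.

For the remaining nodes below the top level, the centers in (8) lie within $a'r_Q$ of $p_Q$, where $a'=O(a)$. Thus $b_Q^2\lesssim\min\{1,\delta_Q/r_Q\}^{2/3}$, in the notation of Lemma 4.6 with $Z=S$. That lemma gives $\|b\|_2^2\lesssim k$. ∎

## 5 Deterministic recovery

The event in Lemma 3.2 depends on $S$ but not on $x$. With the parameters of Lemma 4.5, we can afford a union bound over all $S$. This gives the last row of Figure 1.

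**Theorem 5.1.** *There is a matrix $A$ with $O(\epsilon^{-2}k\log(n/k))$ rows such that all $x,\hat x\ge0$ with $Ax=A\hat x$ satisfy $\|x-\hat x\|_{EMD}\le\epsilon\,\mathrm{opt}(x)$. Hence there is a deterministic EMD/EMD recovery scheme with this many rows, $C=\epsilon$, and polynomial decoding time.*

*Proof.* Use Lemma 4.5, taking $K$ to be a large multiple of $\epsilon^{-2}k\log(n/k)$ and $m=\lceil128K\rceil$. Then $2\binom nke^{-m/64}\le1/3$. So with probability at least $2/3$, the conclusion of Lemma 3.2 holds for all $S$ at once. Fix such a matrix $A$.

Let $S$ be optimal for $x$, and let $v=x-\hat x$. By Property A, inequality (7) and Lemma 3.2,
$$\|v\|_{EMD}\le3\sqrt K\,\|Bv\|_2+3\|(Bv)_{\bar H}\|_1\lesssim\epsilon\,\mathrm{cost}(x,S)+\epsilon\,\mathrm{cost}(\hat x,S)\lesssim\epsilon\,\mathrm{opt}(x).$$
It remains to rescale $\epsilon$ by a constant. ∎

## 6 Beyond $k\log(n/k)$ measurements

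We now use the much smaller subspace of Lemma 4.4. The vector $\hat x$ may then be at distance $\Omega(\mathrm{opt}(x))$ from $x$. We show that it nevertheless ranks the $k$-sparse vectors almost as $x$ does.

### 6.1 Every feasible vector is a coreset

**Lemma 6.1.** *Let $x,\hat x\ge0$ have the same positive mass, and let $S$ be optimal for $x$. Suppose that*
$$\mathrm{cost}(\hat x,S)\lesssim\mathrm{opt}(x),\qquad\|B(x-\hat x)\|_2\lesssim\frac{\epsilon^2\,\mathrm{opt}(x)}{\sqrt{k\log(1/\epsilon)}}.$$
*Put $\sigma=\mathrm{cost}(x,S)-\mathrm{cost}(\hat x,S)$. Then every $k$-sparse $y\ge0$ of the same mass satisfies*
$$\big|\,\|x-y\|_{EMD}-\|\hat x-y\|_{EMD}-\sigma\,\big|\lesssim\epsilon\,\|x-y\|_{EMD}.$$

*Proof.* Let $Y$ be the support of $y$, and let $\bar d(p)=d(p,S)+d(p,Y)$. Given a 1-Lipschitz $f$ with $\|f\|_\infty\le2\Delta$, define
$$f_\epsilon(p)=\min_{c\in Y}\big((1-\epsilon)f(c)+|p-c|\big),\qquad h=f_\epsilon-d(\cdot,S).$$
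The function $f_\epsilon$ is 1-Lipschitz. It is at least $(1-\epsilon)f$ everywhere, with equality on $Y$. We first approximate $h$ by $B^Tb$ for a short vector $b$.

Write $h=B^Tb$ as in (5). Since $h$ is 2-Lipschitz and $\|h\|_\infty\lesssim\Delta$, we have $\|b\|_\infty\lesssim1$. Replace $b_Q$ by zero whenever $\bar d(p_Q)>r_Q/\epsilon$. An affected node containing $p$ has $\bar d(p)\ge r_Q/\epsilon-2r_Q$, so $r_Q\le2\epsilon\bar d(p)$. By (N2), the truncated vector satisfies
$$|h(p)-(B^Tb)_p|\lesssim\epsilon\,\bar d(p).\tag9$$

Consider a remaining node $Q$ below the top level, of scale $r$, and a pixel $q$ within $3r$ of $p_Q$. Both $d(q,S)$ and $d(q,Y)$ are at most $2r/\epsilon$. Let $c\in Y$ attain the minimum in $f_\epsilon(q)$, and let $c'\in Y$ be nearest to $q$. Then
$$|q-c|\le(1-\epsilon)|c-c'|+|q-c'|\le(1-\epsilon)|q-c|+2d(q,Y).$$
It follows that $|q-c|\le4r/\epsilon^2$.

Now use the notation of Lemma 4.6 with $Z=S\cup Y$, $a=1/\epsilon$ and $a'=5/\epsilon^2$. Let $s\in S$ be nearest to $q$. Both $c$ and $s$ lie within $a'r$ of $p_Q$. Hence
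$$h(q)=(1-\epsilon)f(c)+|q-c|-|q-s|$$
is within $\delta_Q$ of $(1-\epsilon)f(c)$. As $q$ varies, $f(c)$ varies by at most $\delta_Q$. So (5) gives $|b_Q|\lesssim\min\{1,\delta_Q/r\}$, and Lemma 4.6 yields
$$\|b\|_2^2\lesssim\epsilon^{-2}k\log(1/\epsilon).\tag{10}$$

Put $v=x-\hat x$, $W=\|x-y\|_{EMD}$ and $\hat W=\|\hat x-y\|_{EMD}$. We have $\mathrm{opt}(x)\le\mathrm{cost}(x,Y)\le W$ and $\mathrm{cost}(\hat x,Y)\le\hat W$. By (9), (10) and the hypotheses,
$$|\langle f_\epsilon,v\rangle-\sigma|=|\langle h,v\rangle|\lesssim\|b\|_2\|Bv\|_2+\epsilon\langle\bar d,x+\hat x\rangle\lesssim\epsilon(W+\hat W).$$

Choosing $f$ to be dual optimal for $x-y$, we get
$$(1-\epsilon)W\le\langle f_\epsilon,x-y\rangle\le\hat W+\sigma+O(\epsilon)(W+\hat W).$$
Choosing it to be dual optimal for $\hat x-y$, we get
$$(1-\epsilon)\hat W\le\langle f_\epsilon,\hat x-y\rangle\le W-\sigma+O(\epsilon)(W+\hat W).$$
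Since $|\sigma|\lesssim\mathrm{opt}(x)\le W$, the second inequality implies $\hat W\lesssim W$. The two together then give $|W-\hat W-\sigma|\lesssim\epsilon W$. ∎

### 6.2 Application to EMD recovery

The recovery procedure has three steps.

1. Find any $\hat x\ge0$ with $A\hat x=Ax$.
2. Find $k$ pixels $Y$ with $\mathrm{cost}(\hat x,Y)\le(1+\epsilon)\,\mathrm{opt}(\hat x)$, as in Appendix B.
3. Move the mass of each pixel of $\hat x$ to a nearest point of $Y$, and output the result $x^*$.

This gives our main result.

**Theorem 6.2.** *There is a randomized EMD/EMD recovery scheme with*
$$O\big(\epsilon^{-4}\log(1/\epsilon)\cdot k\log\log(n/k)\big)$$
*rows and $C=1+\epsilon$, whose output is non-negative and $k$-sparse. It fails with probability at most $\frac13(\log(n/k))^{-k}$. For fixed $\epsilon$, recovery takes polynomial time.*

*Proof.* Use Lemma 4.4 with $K=\Theta(\epsilon^{-4}\log(1/\epsilon)\,k)$ and $m=\lceil128\lambda K\rceil$. The first row of $A$ ensures that $\hat x$ has the same mass as $x$. In particular, the case $x=0$ is trivial.

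Otherwise, fix an optimal $S$ for $x$. By Lemma 3.2, the hypotheses of Lemma 6.1 hold except with probability $2e^{-m/64}\le\frac13(\log(n/k))^{-k}$.

Let $y$ be obtained by moving the mass of $x$ to nearest points of $S$, so that $\|x-y\|_{EMD}=\mathrm{opt}(x)$. Lemma 6.1 gives $\|\hat x-y\|_{EMD}\lesssim\mathrm{opt}(x)$. Applying that lemma to $x^*$ and then to $y$,
$$(1-O(\epsilon))\|x-x^*\|_{EMD}\le\|\hat x-x^*\|_{EMD}+\sigma\le(1+\epsilon)\|\hat x-y\|_{EMD}+\sigma\le(1+O(\epsilon))\,\mathrm{opt}(x).$$
Rescaling $\epsilon$ completes the proof. ∎

The lower bound of [BIPRW16], applied with $C=2$, shows that the dependence on $k$ and $n$ is optimal for all $k\ge2$.

## 7 Lower bound for factors below one

We now show that the factor $1+\epsilon$ in Theorem 6.2 cannot be replaced by $1-\epsilon$, even if the output may be dense. As in [DIPW10], we hide a noisy codeword in the signal. Decoders are assumed to be measurable.

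**Theorem 7.1.** *For every constant $C<1$, a randomized EMD/EMD recovery scheme with factor $C$ needs $m=\Omega(k\log(n/k))$ rows.*

*Proof.* Constants in this proof may depend on $C$.

First, $m\ge k$. To see this, draw $x$ uniformly from the unit cube on $k$ fixed pixels. Then $\mathrm{opt}(x)=0$, so recovery must be exact. If $m<k$, a fixed matrix and decoder succeed on at most one point of each line parallel to a kernel vector, and hence with probability zero. We may therefore assume that $n/k$ exceeds a large constant.

*The signals.* Let $\delta=(1-C)/5$, $\beta=\lceil2/\delta\rceil$ and $q=\lceil4^{1/\delta}\rceil$. Place $k$ *hubs* on a square subgrid of spacing $h=\lfloor\Delta/\lceil\sqrt k\rceil\rfloor$, with $\lceil\sqrt k\rceil$ points per side and a corner at $(1,1)$. Give each hub $c$ the *slots* $c+(\beta^j,0)$, for all $j\ge0$ with $\beta^j\le h/4$. There are $\Omega(k\log(n/k))$ slots. Keep $N=qs$ of them, where $s=\Omega(k\log(n/k))$ and $s\ge2$.

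For a slot $p$, let $c(p)$ be its hub and let $d_p=|p-c(p)|$. No hub is closer to $p$ than $c(p)$, and distinct slots satisfy $|p-p'|\ge(1-\delta)(d_p+d_{p'})$. For $u\in[0,2]^N$, define the non-negative vector
$$x(u)=2N\sum_{\text{hubs }c}e_c+\sum_{\text{slots }p}\frac{u_p}{d_p}\,(e_p-e_{c(p)}).$$
Then $\mathrm{opt}(x(u))\le\|u\|_1$. For any choice of signs, the function equal to $0$ on the hubs and $\pm(1-\delta)d_p$ on the slots is 1-Lipschitz, so it has a 1-Lipschitz extension to all pixels. Hence
$$\|x(u)-x(u')\|_{EMD}\ge(1-\delta)\|u-u'\|_1.$$

*The code.* For a word $\omega\in\mathbb Z_q^s$, let $\chi(\omega)\in\{0,1\}^N$ be the concatenation of the indicator vectors of its symbols. Draw $\omega$ uniformly, draw $\zeta$ uniformly from $[0,1]^N$, and set $u=\chi(\omega)+(\delta/q)\zeta$. Thus $\|u\|_1\le(1+\delta)s$.

A word agrees in more than $\delta s$ positions with at most $2^sq^{(1-\delta)s}$ words. So a greedy choice gives a code of at least $2^s$ words, any two of which agree in at most $\delta s$ positions. If $u$ and $u'$ come from distinct words in one translate of this code, then
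$$\|x(u)-x(u')\|_{EMD}\ge(1-\delta)(2-3\delta)s>2C(1+\delta)s.$$
No output is correct for both.

*The volume bound.* Fix the randomness of the scheme so that it succeeds with probability at least $2/3$ over $u$. We may assume $m\le N$. The sketch is then a function of $\Pi u$, for some $m\times N$ matrix $\Pi$ with orthonormal rows.

The covariance matrix of $u$ has norm at most $1$. By Markov's inequality, $\Pi u$ lies within $\sqrt{6m}$ of its mean with probability at least $5/6$. Call $u$ *good* if this holds and the scheme succeeds. Then $u$ is good with probability at least $1/2$. By averaging, some translate of the code satisfies
$$\sum_{\omega\text{ in the translate}}\Pr[u\text{ is good}\mid\omega]\ge2^{s-1}.$$
For distinct words of this translate, the images under $\Pi$ of the good vectors are disjoint subsets of one ball of radius $\sqrt{6m}$.

By Ball's theorem [Bal89], every central section of the unit cube of codimension $m$ has volume at most $2^{m/2}$. By Brunn's theorem, parallel sections are no larger. So, given $\omega$, the density of $\Pi u$ is at most $(\sqrt2\,q/\delta)^m$. The ball has volume $2^{O(m)}$. Therefore $2^{s-1}\le2^{O(m)}$, and $m=\Omega(s)$. ∎

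For $k\ge2$, this leaves open the case $C=1$, the optimal dependence on $\epsilon$, and the optimal length of deterministic sketches when $C>1$.

## Appendix A. Construction of the snowflake

*Proof of Lemma 4.1.* We first work on the line. Let $M\ge2$ be an integer constant, to be chosen later. For $0\le i\le\lceil\log_2\Delta\rceil$, put $\psi_i(\tau)=(\cos(\tau/2^i),\sin(\tau/2^i))$. Define $X,\xi:\mathbb R\to(\mathbb R^2)^M$, with one block for each residue $a$ modulo $M$, and define $g$, by
$$X_a=\sum_{j\equiv a}2^{2j/3}\psi_j,\qquad\xi_a=\sum_{i\equiv a}2^{i/3}\psi_i,\qquad g(p)=\int_0^p\langle\xi(\tau),X'(\tau)\rangle\,d\tau.$$

Fix distinct $p,q\in[\Delta]$. Let $\rho=|p-q|$, $\nu=\log_2\rho$ and $\mu_i=\min\{1,\rho/2^i\}$. Between $q$ and $p$, the function $\psi_i$ varies by at most $2\mu_i$. Also
$$2^{i/3}\mu_i\le\rho^{1/3}\,2^{-|i-\nu|/3},\qquad2^{2j/3}\mu_j\le\rho^{2/3}\,2^{-|j-\nu|/3}.\tag{11}$$
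Summing gives $\|\xi(p)-\xi(q)\|_2\lesssim\rho^{1/3}$ and $\|X(p)-X(q)\|_2\lesssim\rho^{2/3}$.

Next,
$$E(p,q)=\sum_{i\equiv j}2^{i/3}\,2^{2j/3}\,I_{ij},\qquad I_{ij}=\int_q^p\langle\psi_i(\tau)-\psi_i(q),\psi_j'(\tau)\rangle\,d\tau.$$
On the diagonal, $I_{ii}=1-\cos(\rho/2^i)\in[0,2\mu_i^2]$. By (11), the diagonal terms sum to $O(\rho)$. The term $i=\lceil\nu\rceil$ alone is at least $\rho(1-\cos\frac12)\ge\rho/10$.

For $i\ne j$ we claim that $|I_{ij}|\le6\mu_i\mu_j$. There are three cases.

- If $2^j\ge\rho$, bounding the integrand gives $|I_{ij}|\le2\mu_i\mu_j$.
- If $2^i\ge\rho$, integration by parts gives $I_{ij}=\int_q^p\langle\psi_i'(\tau),\psi_j(p)-\psi_j(\tau)\rangle\,d\tau$, and the same bound follows.
- Otherwise $\mu_i=\mu_j=1$. We have $\langle\psi_i,\psi_j'\rangle=2^{-j}\sin((2^{-i}-2^{-j})\tau)$, whose integral over any interval has magnitude at most $4$. The term involving $\psi_i(q)$ contributes at most $2$.

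Every off-diagonal term has $|i-\nu|+|j-\nu|\ge M$. By (11), their total magnitude is at most
$$6\rho\,2^{-M/6}\Big(\sum_i2^{-|i-\nu|/6}\Big)^2.$$
For a large absolute constant $M$, this is at most $\rho/20$. Hence $E(p,q)\asymp|p-q|$.

For a pixel $p=(p_1,p_2)$, set $X(p)=(X(p_1),X(p_2))$, $\xi(p)=(\xi(p_1),\xi(p_2))$ and $g(p)=g(p_1)+g(p_2)$. Then $D=4M$. The function $E$ is additive over the two coordinates, so all the bounds carry over. Moreover,
$$|p-q|\lesssim E(p,q)+E(q,p)=\langle\xi(p)-\xi(q),X(p)-X(q)\rangle\lesssim|p-q|^{1/3}\,\|X(p)-X(q)\|_\infty.$$
Multiplying $X$ and $g$ by a common constant therefore gives $\|X(p)-X(q)\|_\infty\ge4|p-q|^{2/3}$.

Finally, fix a pixel $p_0$, and replace $g$ by $E(\cdot,p_0)$ and $\xi$ by $\xi-\xi(p_0)$. This leaves $E$ unchanged, and ensures that $|g|\lesssim\Delta$ and $\|\xi\|_2\lesssim\Delta^{1/3}$. ∎

## Appendix B. Weighted $k$-median

For fixed $\epsilon$, [FRS16] gives a polynomial-time $(1+\epsilon)$-approximation for $k$-median with a prescribed set of candidate centers, in any metric of constant doubling dimension. Polynomially bounded integer weights can be simulated by repeating points. For completeness, we reduce the weights $\hat x$ to this case.

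Let $\tau$ be the mass of $\hat x$ outside its $k$ heaviest pixels. Then $\tau\le\mathrm{opt}(\hat x)\le2\Delta\tau$, and we may assume $\tau>0$. Cap every weight at $8\Delta\tau$, and round it up to a multiple of $\epsilon\tau/(2\Delta n)$. This raises the optimum by at most $\epsilon\tau$.

The algorithm thus returns centers whose cost under the new weights is at most $(1+\epsilon)^2\,\mathrm{opt}(\hat x)<8\Delta\tau$. Every capped pixel must then be a center. So the cost under the original weights is also at most $(1+\epsilon)^2\,\mathrm{opt}(\hat x)$, and it remains to rescale $\epsilon$.
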